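\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Quantum Schubert classes and canonical bases]
{Quantum Schubert classes and the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterson's theory realizes the quantum Schubert classes of the flag variety
of $GL_n$ as functions on unipotent Toeplitz matrices. We ask whether they
are restrictions of elements of Lusztig's dual canonical basis, as the
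Schubert classes of Grassmannians are. We show that this fails for every
$n\ge 7$, and that the proportion of classes for which it holds is at most
$C^n n^{-n/300}$, even if corner minors are allowed as denominators. For
$n\ge 9$ we also give a Schubert class which is not the restriction of any
weight vector. Hence Mirkovi\'c--Vilonen cycles do not generate the
effective cone of the affine Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}

Let $U^+\subset GL_n$ be the upper--triangular unipotent group and $(U^+)^e$
its subgroup of Toeplitz matrices. Each of the two coordinate rings has a
basis with nonnegative structure constants. For $U^+$ it is Lusztig's dual
canonical basis. For $(U^+)^e$ it is the Schubert basis, whose structure
constants, by Peterson's theory, are the Gromov--Witten invariants of the
flag variety.

Rietsch \cite{R1} took this parallel as her reason to study total positivity
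in the quantum cohomology of Grassmannians. There it is more than a parallel:
the Schubert classes are restrictions of minors, and minors are dual canonical.
Later work showed that the two bases single out the same positive Toeplitz
matrices \cite{R2,LR}, and Lam and Rietsch \cite{LR} suggested regarding the
Schubert basis as the `dual canonical basis' of $\C[(U^+)^e]$. So it is
natural to ask whether every Schubert class is obtained by restricting a dual
canonical basis element.

In this paper we show that almost none is. Up to multiplication by corner
minors there are $(n-1)!$ Schubert classes. For every $n\ge7$ some of them
are not restrictions, and the proportion which are decays faster than any
exponential. The reason is a rigidity property. A Schubert class is indexed by
$n$ points on a circle. If it is the restriction of a basis element, then the
multisegment of that element attaches an interval of integers to each arc
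between consecutive points, and the intervals of two crossing arcs are forced
to fit together.

The answer is therefore a negative one. It falls short of explaining the
positivity of Gromov--Witten invariants by canonical bases, and shows instead
that the most direct explanation of this kind is impossible. We do not decide
the cases $n=5,6$, and our upper bound is far from the lower bound of about
$2^{n-1}$ classes supplied by the Grassmannians.

The Schubert classes in question are the $k$--Schur functions \cite{LM,Lam}.
Restrictions of dual canonical basis elements have been studied as
Kazhdan--Lusztig immanants of Jacobi--Trudi matrices, which are Schur positive
by Haiman \cite{Ha} and Rhoades and Skandera \cite{RS}. The main ideas we
borrow are Zelevinsky's highest derivative \cite{Ze} and the shift invariance
of $k$--Schur functions found by Blasiak, Morse, Pun and Summers \cite{BMPS}.
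Our starting point is that restriction takes the one to the other.

Sections~\ref{s:Schubert} and~\ref{s:canonical} introduce the two bases, and
the main result is stated as Theorem~\ref{t:main}. Two examples are computed
in Section~\ref{s:examples}. Section~\ref{s:derivatives} shows that being a
restriction is inherited when the first or last point is removed, and
Section~\ref{s:intervals} derives the rigidity property. The counting is done
in Section~\ref{s:count}. In Section~\ref{s:QCoh} total positivity is used to
deal with the corner minors, and the result is translated into quantum
cohomology.

\section{The Schubert basis}\label{s:Schubert}

\subsection{Preliminaries}
Let $\Lambda=\C[h_1,h_2,\dotsc]$ be the ring of symmetric functions, with its
Schur functions $s_\la$ and its usual involution $\omega$. For $\ga\in\Z^\ell$
put $h_\ga=h_{\ga_1}\cdots h_{\ga_\ell}$, where $h_0=1$ and $h_r=0$ for $r<0$.
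Let $k=n-1$. We identify $\C[(U^+)^e]$ with $\C[h_1,\dotsc,h_k]$ by letting
$h_r$ be the entry on the $r$--th diagonal above the main one. The top
right--hand minor $\Delta_j$ of size $n-j$ then restricts to $s_{(j^{n-j})}$.

\begin{defn}
For a partition $\la=(\la_1,\dotsc,\la_\ell)$ with $k\ge\la_1$ and
$\la_\ell>0$ let
\begin{equation}\label{e:xi}
\xi_\la=\xi_\la^{(k)}=
\prod_{\substack{1\le i<j\le \ell\\ j-i\le k-\la_i}}(1-R_{ij})\ h_\la .
\end{equation}
The product is to be expanded first, and $R_{ij}$ raises the $i$--th entry of
the subscript by $1$ and lowers the $j$--th by $1$.
\end{defn}

By \cite{BMPS} these are the $k$--Schur functions, and by \cite{Lam} they are
the Schubert basis of the homology of the affine Grassmannian of $SL_n$. We
need two results of Lapointe and Morse \cite{LM}. The first is
\begin{equation}\label{e:rect}
\xi_{\la\cup(j^{n-j})}=s_{(j^{n-j})}\,\xi_\la .
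\end{equation}
The second is that $\omega(\xi_\la)=\xi_{\la^*}$, where $\la^*$ is the
$k$--conjugate of $\la$. To define it, one takes the unique $n$--core whose
$i$--th row has $\la_i$ boxes of hook length less than $n$, for all $i$, and
counts these boxes by columns instead.

Call $\la$ \emph{irreducible} if each $j$ occurs in it fewer than $n-j$ times.
There are $(n-1)!$ irreducible partitions. Removing all rectangles $(j^{n-j})$
from an arbitrary $\la$ leaves an irreducible partition $\la^\circ$.

Write $\|\mu\|=\sum\mu_i^2$. On the span of the $h_\ga$ with $\ga\in\Z^\ell$
define a linear map by $D_\ell(h_\ga)=h_{\ga-(1,\dotsc,1)}$. It kills the
monomials with fewer than $\ell$ factors.

\begin{lem}\label{l:xi}
Let $\la$ have $\ell$ parts.
\begin{enumerate}
\item $\xi_\la-h_\la$ is a linear combination of $h_\mu$ with
$\|\mu\|>\|\la\|$.
\item $D_\ell(\xi^{(k)}_\la)=\xi^{(k-1)}_{\la^-}$, where $\la^-$ is $\la$
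without its first column.
\item Suppose $\la$ is irreducible and has $a\ge2$ parts equal to $1$. Let
$\mu$ be obtained by replacing two of them by a part $2$. Then the coefficient
of $h_\mu$ in $\xi_\la$ is $-(a-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $R_{ij}$ raise subscripts in the dominance order, which gives
(1). The range of the product in \eqref{e:xi} is unchanged when $k$ and all
$\la_i$ are lowered by $1$. Trailing zeros may then be dropped, since the
largest index involved in a term is always lowered. This gives (2).

For (3) take a nontrivial term $\pm h_\ga$ of \eqref{e:xi} and let $i$ be the
smallest index involved in it. Then $\ga$ has more entries exceeding $\la_i$
than $\la$ has. If $h_\ga=h_\mu$ this forces $\la_i=1$. So only the last $a$
entries move. All pairs among them occur in \eqref{e:xi}, so the coefficient is
that of $h_2h_1^{a-2}$ in $s_{(1^a)}$, which is $-(a-1)$.
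\end{proof}

\subsection{Points on a circle}
Let $z=(z_1,\dotsc,z_n)$ be distinct points of $\R/\Z$, and let $\Gamma_i$ be
the open arc running in the positive direction from $z_i$ to $z_{i+1}$. Define
$\la(z)$ to be the partition in which $i$ occurs
\[
\#\{\,l\ge i+2\ |\ z_l\in\Gamma_i\,\}
\]
times, and write $\xi(z)=\xi^{(n-1)}_{\la(z)}$. This number says where $z_i$ is
to be inserted among $z_{i+1},\dotsc,z_n$. So $z\mapsto\la(z)$ is a bijection
from cyclic orders to irreducible partitions. In particular $\la(z)$ is
uniformly distributed if the $z_i$ are independent and uniform.

\begin{lem}\label{l:circle}
We have $\la(z_2,\dotsc,z_n)=\la(z)^-$ and $\la(-z_n,\dotsc,-z_1)=\la(z)^*$.
\end{lem}

\begin{proof}
The first formula is clear. For the second we may assume $z_i=a_i/n$, with
integers $a_i$ satisfying $0<a_{i+1}-a_i<n$. The $i$--th column of $\la(z)$ then
has length $\sum_{j>i}\lfloor (a_j-a_i)/n\rfloor$. Call the integers $a_i-rn$,
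$r\ge 0$, beads and all others gaps. They define an $n$--core with a box for
each gap $g$ and bead $b>g$. This box lies in the row of $b$ and the column of
$g$, and has hook length $b-g$. The row of $b$ has at least $i$ boxes of hook
length less than $n$ exactly when $b>a_i+n$, and there are
$\sum_{j>i}\lfloor (a_j-a_i)/n\rfloor$ such beads. So this is the core of
$\la(z)$. Transposing it exchanges beads and gaps and reverses $\Z$, which
replaces the $a_i$ by the $-a_i-n$.
\end{proof}

\section{The dual canonical basis (a short review)}\label{s:canonical}

\subsection{Multisegments}
It is convenient to treat unipotent groups of all sizes at once. A
\emph{segment} is a nonempty interval $[a,b]\subset\Z$, and $u_{[a,b]}$ denotes
the matrix entry in position $(a,b+1)$. Let $\mathcal A$ be the polynomial ring
in all the $u_{[a,b]}$. It contains $\C[U^+]$ as the subring generated by the
segments inside $[1,k]$. Restriction to Toeplitz matrices is the homomorphism
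\[
\rho:\mathcal A\to\Lambda,\qquad u_{[a,b]}\mapsto h_{b-a+1}.
\]
Monomials $u^\m$ are indexed by \emph{multisegments} $\m$, that is, finite
multisets of segments. The \emph{shape} of $\m$ is the partition formed by the
lengths of its segments. Its \emph{weight} is the Laurent polynomial
$\sum_{[a,b]\in\m}(t^a+\dots+t^b)$. A \emph{weight vector} is a linear
combination of monomials of the same weight.

We say that $[a,b]$ \emph{precedes} $[a',b']$ if $a<a'\le b+1\le b'$. An
\emph{elementary move} replaces such a pair by its union and its intersection,
the latter being omitted if empty. Write $\m\prec\m'$ if $\m'$ arises from $\m$
by one or more moves. A move does not create new right ends. It changes two
lengths $r\ge s$ into $r+d,s-d$ with $d\ge1$, and so increases $\|\cdot\|$ of
the shape by
\begin{equation}\label{e:move}
2d(r-s+d)\ge2 .
\end{equation}

Multisegments also classify finite--dimensional graded vector spaces $V$ with
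an operator $x$ of degree $1$, the segments being the supports of the Jordan
blocks. The same goes for an operator $y$ of degree $-1$. We speak of the
\emph{type} of $x$ or $y$. Let $\mathcal O_\m$ be the orbit of operators $x$ of
type $\m$. Then $\mathcal O_\m\subset\overline{\mathcal O_{\m'}}$ if and only if
$\m\preceq\m'$. Let $Z_\m$ be the closure of the set of commuting pairs $(x,y)$
with $x\in\mathcal O_\m$. It is irreducible, and it is also the closure of the
set of commuting pairs in which $y$ has a certain type $\m^t$. The map
$\m\mapsto\m^t$ is Zelevinsky's involution \cite{MW,KZ}.

\subsection{Properties of the basis}
The dual canonical basis $\B=\{b_\m\}$ of $\mathcal A$ has the following
standard properties; see \cite{Lu1,Lu2,BZ,KZ,LNT}. Here $e_i$ is the matrix
unit in position $(i,i+1)$.

\begin{itemize}
\item[(B1)] $u^\m=b_\m+\sum_{\m'\succ\m}P_{\m,\m'}\,b_{\m'}$, where
$P_{\m,\m'}$ is the total dimension of the local intersection cohomology of
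$\overline{\mathcal O_{\m'}}$ at a point of $\mathcal O_\m$. In particular
$b_\m-u^\m$ is a combination of the $u^{\m'}$ with $\m'\succ\m$.
\item[(B2)] For $b\in\B$, the leading coefficient of the polynomial
$t\mapsto b(u\exp(te_i))$, as a function of $u$, lies in $\B$.
\item[(B3)] Let $\iota$ be the involution of $\mathcal A$ induced by the
anti--automorphism which fixes every $\exp(te_i)$. Then
$\iota(b_\m)=b_{\m^t}$.
\item[(B4)] For $b\in\B$, the polynomial
$b(\exp(t_1e_{i_1})\cdots\exp(t_re_{i_r}))$ has nonnegative coefficients.
\item[(B5)] $\B_n=\B\cap\C[U^+]$ is a basis of $\C[U^+]$. It contains all
nonzero minors, and $\Delta_j\B_n\subset\B_n$ for all $j$.
\end{itemize}
The anti--automorphism in (B3) sends the Toeplitz matrix with generating series
$H(t)$ to the one with series $1/H(-t)$. Therefore $\rho\iota=\omega\rho$.

\begin{defn}
A \emph{lift} of $\xi_\la$ is an element $b\in\B$ such that $\rho(b)$ is a
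nonzero multiple of $\xi_\la$.
\end{defn}

If $b_\m$ is a lift, then $\m$ has shape $\la$ and $\rho(b_\m)=\xi_\la$, by
(B1), \eqref{e:move} and Lemma~\ref{l:xi}(1). Note that a lift is allowed to
come from a larger unipotent group.

\begin{thm}\label{t:main}\
\begin{enumerate}
\item For every $n\ge7$ there is an irreducible $\la$ such that $\xi_\la$ has
no lift.
\item There is an absolute constant $C$ such that the proportion of irreducible
$\la$ for which $\xi_\la$ has a lift is at most $C^nn^{-n/300}$.
\item For arbitrary $\la$, the class $\xi_\la$ has a lift in $\B_n$ if and only
if $\xi_{\la^\circ}$ does.
\item For $n\ge9$ the class $\xi_{(n-3,3,2,1)}$ is not the restriction of any
weight vector in $\C[U^+]$.
\end{enumerate}
\end{thm}

\begin{rem}
If all hooks of $\la$ are shorter than $n$, then $\xi_\la=s_\la$ lifts to a
minor. These $2^{n-1}$ partitions are the ones which index Schubert classes of
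Grassmannians. For $n\le4$ there is only one further irreducible class,
$\xi^{(3)}_{(2,1,1)}=h_2(h_1^2-h_2)$, and it lifts to
$u_{[1,2]}(u_{[1,1]}u_{[2,2]}-u_{[1,2]})$.
\end{rem}

\section{Two examples}\label{s:examples}

Call a multisegment \emph{reduced} if it contains no pair $[a,b],[b+1,c]$.
Concatenating such pairs turns any multisegment into a reduced one of the same
weight. If $\sum\nu_pt^p$ is the weight, then $\nu_p-\nu_{p-1}$ is the number of
segments starting at $p$ minus the number ending at $p-1$. In a reduced
multisegment one of these numbers is zero. So \emph{all reduced multisegments
of a given weight have the same left ends and the same right ends.}

Let $k\ge6$ and $\la=(k-2,3,2,1)$. The only pair missing from \eqref{e:xi} is
$(1,4)$. Therefore
\begin{equation}\label{e:example}
\xi_\la=h_{k-2}\,s_{321}-h_{k-1}\,(s_{221}+s_{311})+h_k\,s_{211},
\end{equation}
where, by the Jacobi--Trudi identity,
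\begin{align*}
s_{321}&=h_{321}-h_{33}-h_{411}+h_{51},\\
s_{221}+s_{311}&=h_{221}-2h_{32}+h_5,\\
s_{211}&=h_{211}-h_{22}-h_{31}+h_4 .
\end{align*}

\begin{prop}\label{p:seven}
For $n=7$ the class $\xi_{(4,3,2,1)}$ has no lift.
\end{prop}

\begin{proof}
Suppose $b_\m$ is a lift. By \eqref{e:example} and (B1) there are multisegments
$\m_1,\m_2,\m_3,\m_4\succ\m$ of shapes $(5,5)$, $(6,4)$, $(4,3,3)$ and
$(4,4,1,1)$. Both $\m$ and $\m_4$ have four segments, so they have the same
right ends. Hence every right end of $\m_3$ is a right end of $\m_4$.

If $\m_1$ is not reduced, then the common weight is that of a single segment.
A multisegment of this weight is determined by its right ends, giving the
contradiction $\m=\m_4$. So $\m_1$ is reduced, and then so is $\m_2$. As they
have the same ends, after a translation
\[
\m_1=\{[1,5],[2,6]\},\qquad \m_2=\{[1,6],[2,5]\},
\]
and there is no other reduced multisegment of this weight. Thus $\m_3$ and
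$\m_4$ are obtained by cutting up the segments of $\m_1$ or $\m_2$. For $\m_3$
the only way is to cut $[1,6]$ in half, so $3$ is a right end of $\m_3$. For
$\m_4$ one must either cut both segments of $\m_1$ into lengths $4$ and $1$, or
cut $[1,6]$ into lengths $4,1,1$. In no order do these cuts produce the right
end $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
By \eqref{e:example} such a weight vector would involve multisegments inside
$[1,k]$ of shapes $(k,4)$, $(k-1,5)$ and $(k-2,3,3)$, all of the same weight.
The first contains $[1,k]$ and is therefore reduced. So the second is reduced
too. Two left ends and two right ends can be paired in at most two ways, so
there are no further reduced multisegments of this weight. But concatenating
two segments of the third gives the shape $(k+1,3)$ or $(k-2,6)$. For $k\ge8$
neither equals $(k,4)$ or $(k-1,5)$.
\end{proof}

\begin{cor}
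For $n\ge9$ the classes of Mirkovi\'c--Vilonen cycles do not generate the cone
of effective classes in the homology of the affine Grassmannian of $SL_n$.
\end{cor}

\begin{proof}
The class of such a cycle is the restriction of a weight vector \cite{LR,BKK}.
The effective cone is spanned by the Schubert basis, so each Schubert class
spans an extremal ray.
\end{proof}

\section{Highest derivatives}\label{s:derivatives}

Let $\m^-$ be obtained from $\m$ by deleting the right end of every segment.
Define maps $D,D':\B\to\B$ by $D(b_\m)=b_{\m^-}$ and $D'=\iota D\iota$. We use
the same letters for the corresponding maps on multisegments. The next lemma is
a form of Zelevinsky's theorem on highest derivatives \cite{Ze}.

\begin{lem}\label{l:derivative}
If $\m$ has $\ell$ segments, then $\rho(Db_\m)=D_\ell\,\rho(b_\m)$.
\end{lem}

\begin{proof}
Assume that $\m$ lies in $[1,N]$ and write $b_\m=\sum c_{\m'}u^{\m'}$. Right
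multiplication by
\[
\exp(t_Ne_N)\cdots\exp(t_1e_1)=1+t_1e_1+\dots+t_Ne_N
\]
replaces $u_{[a,i]}$ by $u_{[a,i]}+t_iu_{[a,i-1]}$, with $u_\emptyset=1$. Let
$E_i$ be the number of segments of $\m$ ending at $i$. Every $\m'\succeq\m$ has
at most $E_i$ such segments, with equality for all $i$ precisely if it has
$\ell$ segments. So after the substitution $b_\m$ has degree at most $E_i$ in
$t_i$, and the coefficient of $\prod t_i^{E_i}$ is
\[
f=\sum_{\m'\text{ with $\ell$ segments}}c_{\m'}\,u^{(\m')^-}.
\]
Here $u^{\m^-}$ is the only term whose shape has the least value of
$\|\cdot\|$. In particular $f\ne0$. Applying (B2) to $t_1,\dotsc,t_N$ in turn
gives $f\in\B$, and hence $f=b_{\m^-}$. Clearly $\rho(f)=D_\ell\,\rho(b_\m)$.
\end{proof}

A segment $[p,p]$ is called a \emph{singleton} and written $[p]$.

\begin{lem}\label{l:commute}
The maps $D$ and $D'$ commute. If $\m$ contains the singletons
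$[p],[p+1],\dotsc,[q]$, then $D'\m$ contains $[p],\dotsc,[q-1]$.
\end{lem}

\begin{proof}
If $x$ has type $\m$ on $V$, it has type $D\m$ on $V/\ker x$. There is a nonzero
$\C[x]$--linear map of degree $-1$ from the block $[a,b]$ to the block
$[a',b']$ if and only if $a'\le a-1\le b'\le b-1$, and it is unique up to
scalar. If this condition holds for $[a,b-1]$ and $[a',b'-1]$, it holds for
$[a,b]$ and $[a',b']$. So every operator of degree $-1$ commuting with $x$ on
$V/\ker x$ is induced by one on $V$. Consequently a general pair in $Z_\m$
induces on $V/\ker x$ a general pair in $Z_{D\m}$. Passing to $V^*$, which
exchanges the roles of $x$ and $y$, we see that it induces on $yV$ a general
pair in $Z_{D'\m}$. Thus $DD'\m$ and $D'D\m$ are both the type of $x$ on
\[
yV/(yV\cap\ker x)\cong y(V/\ker x).
\]
For the second claim let $V'$ and $V''$ be the sums of the blocks
$[p+1],\dotsc,[q]$ and $[p],\dotsc,[q-1]$ respectively. For general $y$, the
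restriction of $y$ to $V'$ followed by the projection to $V''$ is an
isomorphism. So the $\C[x]$--module $yV$ has a direct summand isomorphic to
$V''$.
\end{proof}

\begin{prop}\label{p:windows}
Let $b$ be a lift of $\xi(z_1,\dotsc,z_n)$. Then for $1\le i\le j\le n$ the
element $b_{ij}=D^{i-1}(D')^{n-j}b$ is a lift of $\xi(z_i,\dotsc,z_j)$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:derivative}, \ref{l:xi}(2) and~\ref{l:circle}, $Db$ is a lift
of $\xi(z_2,\dotsc,z_n)$. Since $\iota b$ is a lift of $\xi(-z_n,\dotsc,-z_1)$,
it follows that $D'b$ is a lift of $\xi(z_1,\dotsc,z_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Choose $z$ with $\la(z_1,\dotsc,z_7)=(4,3,2,1)$, and apply
Propositions~\ref{p:seven} and~\ref{p:windows}.
\end{proof}

\section{The multisegment of a lift}\label{s:intervals}

The first lemma is a special case of Bongartz's description of minimal
singularities \cite{Bo}. We include a proof.

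\begin{lem}\label{l:KL}
Let $a_p$ be the multiplicity of $[p]$ in $\m$, and let $\m'$ be obtained from
$\m$ by joining one copy of $[p]$ to one copy of $[p+1]$. Then the coefficient
of $u^{\m'}$ in $b_\m$ is $-\min(a_p,a_{p+1})$.
\end{lem}

\begin{proof}
By \eqref{e:move} nothing lies strictly between $\m$ and $\m'$, so the
coefficient is $-P_{\m,\m'}$. Let $x\in\mathcal O_\m$ be in Jordan form. A
transversal slice to the orbit is $x+N$, where
$N\cong\operatorname{Ext}^1(V,V)$ has one coordinate for each pair of blocks
with the first preceding the second. This coordinate sends the last basis
vector of the first block to the basis vector of next degree in the second.

Let $x+w$ be a point of the slice in $\overline{\mathcal O_{\m'}}$. Draw an
arrow for each nonzero coordinate of $w$. This gives an acyclic graph on the
set of blocks. Call an arrow minimal if no longer path joins its ends.
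Contracting a minimal arrow leaves the graph acyclic. So by rescaling the
blocks and taking a limit we can make all the other arrows vanish. The limit
lies in $\overline{\mathcal O_{\m'}}$ and its type arises from $\m$ by one
elementary move, so its type is $\m'$. Thus every minimal arrow goes from a
copy of $[p]$ to a copy of $[p+1]$. Such arrows cannot be composed, so all
arrows are minimal.

It follows that the slice meets $\overline{\mathcal O_{\m'}}$ in the variety of
$a_p\times a_{p+1}$ matrices of rank at most $1$. This variety has a small
resolution whose fiber over $0$ is a projective space of dimension
$\min(a_p,a_{p+1})-1$.
\end{proof}

\begin{lem}\label{l:run}
Let $b_\m$ be a lift of $\xi_\la$, with $\la$ irreducible. Then the singletons
of $\m$ are distinct and consecutive.
\end{lem}

\begin{proof}
Let $a=\sum a_p$, which we may assume is at least $2$, and let $\mu$ be as in
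Lemma~\ref{l:xi}(3). Since $\|\mu\|=\|\la\|+2$, the multisegments $\m'\succ\m$
of shape $\mu$ are exactly those of Lemma~\ref{l:KL}. Comparing coefficients of
$h_\mu$ gives $\sum_p\min(a_p,a_{p+1})=a-1$. Equivalently
$\sum_p\max(a_{p+1}-a_p,0)=1$. So $p\mapsto a_p$ is the indicator function of an
interval.
\end{proof}

Fix a lift $b$ of $\xi(z)$ and define $b_{ij}=D^{i-1}(D')^{n-j}b$ for all
$i\ge1$ and $j\le n$. It equals $1$ when $j\le i+1$. Let $A_{ij}$ and $C_{ij}$
be the sets of positions of the singletons in the multisegments of $b_{ij}$ and
$\iota b_{ij}$. By Proposition~\ref{p:windows} and Lemma~\ref{l:run} these are
intervals, of sizes
\begin{align*}
\al_{ij}&=\#\{\,l\ |\ i+2\le l\le j,\ z_l\in\Gamma_i\,\},\\
\ga_{ij}&=\#\{\,l\ |\ i\le l\le j-2,\ z_l\in\Gamma_{j-1}\,\}.
\end{align*}
We call $p$ and $q$ the left and right \emph{endpoints} of the nonempty
interval $\{p+1,\dotsc,q\}$, and we identify this interval with
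$t^{p+1}+\dots+t^q$.

\begin{prop}\label{p:rules}\
\begin{enumerate}
\item If $\al_{ij}\ge2$, then from $A_{i,j-1}$ to $A_{ij}$ the pair of endpoints
increases by $(0,1)$ if $z_j\in\Gamma_i$, and otherwise by $(0,0)$ or $(1,1)$.
\item If $\ga_{ij}\ge2$, then from $C_{i+1,j}$ to $C_{ij}$ the pair of endpoints
increases by $(0,1)$ if $z_i\in\Gamma_{j-1}$, and otherwise by $(0,0)$ or
$(1,1)$.
\item For all $i,j$,
\[
A_{ij}-(1+t)A_{i,j-1}+tA_{i,j-2}=C_{ij}-(1+t)C_{i+1,j}+tC_{i+2,j}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:commute} the interval $A_{i,j-1}$ contains all but the last
element of $A_{ij}$. Together with the sizes this gives (1), and (2) is (1)
for $\iota b$.

Let $\nu_{ij}$ be the weight of $b_{ij}$, which is also that of $\iota b_{ij}$.
Checking one segment at a time, we find
\[
A_{ij}=\nu_{ij}-(1+t)\nu_{i+1,j}+t\nu_{i+2,j},\qquad
C_{ij}=\nu_{ij}-(1+t)\nu_{i,j-1}+t\nu_{i,j-2}.
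\]
The two difference operators commute, which proves (3).
\end{proof}

Denote the common value in (3) by $F_{ij}$. Suppose $\ga_{i+1,j}\ge2$. We say
that the left (or right) endpoint \emph{turns at $(i,j)$} if its increment from
$C_{i+2,j}$ to $C_{i+1,j}$ differs from its increment from $C_{i+1,j}$ to
$C_{ij}$.

\begin{cor}\label{c:turns}
Suppose $\ga_{i+1,j}\ge2$.
\begin{enumerate}
\item $F_{ij}=\sum\pm t^{p+1}$, summed over the endpoints $p$ of $C_{i+1,j}$
which turn at $(i,j)$.
\item If exactly one of $z_i,z_{i+1}$ lies in $\Gamma_{j-1}$, then exactly one
endpoint turns.
\item If $\al_{i,j-1}\ge2$, then every endpoint of $C_{i+1,j}$ which turns is
an endpoint of $A_{i,j-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The interval with endpoints $p,q$ is $t(t^q-t^p)/(t-1)$, and for
$d,d'\in\{0,1\}$ we have
\[
t^{p+d}-(1+t)t^p+t\cdot t^{p-d'}=(d-d')(t-1)t^p .
\]
This gives (1). Part (2) is immediate from Proposition~\ref{p:rules}(2). For
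(3) make the same computation on the left--hand side of
Proposition~\ref{p:rules}(3).
\end{proof}

\section{Proof of Theorem \ref{t:main}(2)}\label{s:count}

Let $z_1,\dotsc,z_n$ be independent uniform points of $\R/\Z$. We have to bound
the probability that $\xi(z)$ has a lift, and may assume that $n$ is large. The
idea is that, by Corollary~\ref{c:turns}, a little information about the
intervals $A_{ij}$ nearly determines how many earlier points lie in
$\Gamma_{j-1}$. This confines $z_j$ to a small set. Put
\[
Q=\lfloor n^{1/75}\rfloor,\qquad T=Q^8,\qquad R=Q^{23},\qquad
T'=Q^{25},\qquad S=Q^{73}.
\]
All implied constants are absolute.

\subsection{Certificates}
Divide the circle into $Q^2$ equal \emph{coarse cells}, and subdivide these to
get $R$ equal \emph{fine cells}. Divide $\{1,\dotsc,n\}$ into consecutive
\emph{short blocks} of length $Q^2$, and also into consecutive \emph{long
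blocks} of length $R$. The last block of each kind may be incomplete.

For a short block $B$ let $V_B$ be the set of coarse cells containing some
$z_l$ with $l\in B$. A cell in $V_B$ is \emph{flanked} if $V_B$ contains one of
the $Q$ cells before it and one of the $Q$ cells after it. At most $2Q$ cells
of $V_B$ are not flanked. Call $l\in B$ \emph{good} if the cell of $z_l$ is
flanked in $V_B$.

For a long block $I$ let $W_I$ be the set of fine cells containing some $z_l$
with $l\in I$ good. Going from left to right, we declare $I$ to be a
\emph{reference block} if $W_I$ has more than $R/Q$ \emph{new} cells, meaning
cells not in $W_{I'}$ for any earlier reference block $I'$. There are at most
$Q$ reference blocks.

In each reference block, for each pair of coarse cells, \emph{mark} the first
and the last short block $B$ for which $V_B$ contains both cells, if there are
any. Indices in marked blocks are called marked. There are at most $2Q^7$ of
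them.

Now suppose that $\xi(z)$ has a lift, and choose one. Its \emph{certificate}
consists of the sets $V_B$ and $W_I$, together with two records of endpoints of
intervals $A_{is}$, taken modulo $n$ (we record $0$ for an empty interval).
\begin{itemize}
\item The \emph{first record} covers marked $i$, and times $s$ which are
multiples of $T$ or equal to $n$.
\item The \emph{second record} covers $i$ in a reference block, and times $s$
which are multiples of $T'$ or equal to $n$.
\end{itemize}
The records contain $O(n/Q)$ residues. So there are $2^{O(n)}$ possible
certificates. By a \emph{recorded endpoint for $(i,j)$} we mean one recorded
for $i$ at the first recording time $s\ge j-1$. If $\al_{i,j-1}\ge2$, then by
Proposition~\ref{p:rules}(1) each endpoint of $A_{i,j-1}$ is, modulo $n$, within
$T$ of such an endpoint in the first record (for marked $i$), and within $T'$
of one in the second.

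\subsection{The small sets}
Fix a certificate. For $j\ge2$ let $Y_j$ be the union of the following subsets
of the circle. They depend only on the certificate and on $z_1,\dotsc,z_{j-1}$.
\begin{itemize}
\item[(Y1)] The points within distance $2/Q$ of $z_{j-1}$, and the cells of
$V_B$ which are not flanked, where $j\in B$.
\item[(Y2)] The fine cells containing a point $z_l$ with $l<j$ marked. Also the
new cells of $W_I$, where $j\in I$, provided $I$ is not a reference block.
\item[(Y3)] For marked $h<h'\le j-2$, the points $y$ within $1/R$ of one of
$z_{h+1},\dotsc,z_{h'}$ with the following property. The number of these points
in the arc from $z_{j-1}$ to $y$ is, modulo $n$, within $2T$ of
\[
p-p'\quad\text{or}\quad h'-h-(p-p'),
\]
where $p,p'$ are recorded endpoints for $(h,j),(h',j)$ in the first record.
\item[(Y4)] For each reference block $I$ with last index $e<j$, the points $y$
within $1/S$ of one of $z_{e+1},\dotsc,z_{j-2}$ with the following property. The
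number $g$ of these points in the arc from $z_{j-1}$ to $y$ satisfies $g\le1$,
or $|g-\ga_{e+1,j-1}|\le2R$, or $g$ is within $4T'$ of $p'-p$ modulo $n$. Here
$p,p'$ are recorded endpoints for $(i,j),(i',j)$ in the second record, for some
$i,i'\in I$.
\end{itemize}

In (Y3) and (Y4), prescribing the number of points confines $y$ to an arc with
none of those points in its interior. So each value contributes measure at most
$2/R$, respectively $2/S$. The sets (Y3) thus have total measure
$O(Q^{14}T/R)$, and the sets (Y4) have total measure $O(QR^2T'/S)$. Both are
$O(1/Q)$, as are the measures of (Y1) and (Y2). Hence
\begin{equation}\label{e:small}
|Y_j|=O(1/Q).
\end{equation}

\begin{lem}\label{l:trapped}
If $\xi(z)$ has a lift with the given certificate, then $z_j\in Y_j$ for at
least $n/4$ indices $j$.
\end{lem}

\begin{proof}
Call $j$ \emph{exceptional} in the following cases.
\begin{itemize}
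\item[(a)] $j\in\{1,n\}$, or $j$ lies in a reference block or at most five
steps after one.
\item[(b)] For some $i$ in a reference block, one of $z_{j-2},\dotsc,z_{j+1}$ is
the first or the second of the points $z_{i+2},z_{i+3},\dotsc$ to lie in
$\Gamma_i$.
\item[(c)] For some $s\in\{j-1,j,j+1\}$ and some reference block with last index
$e<s$, the point $z_s$ is not within $1/S$ of any of $z_{e+1},\dotsc,z_{s-2}$.
\end{itemize}
For fixed $e$, an arc of length $1/S$ contains at most two points $z_s$ as in
(c). So there are $O(QS)=o(n)$ exceptional indices. It suffices to show that if
$j$ is not exceptional, then $z_s\in Y_s$ for some $s\in\{j-1,j,j+1\}$. Suppose
this fails.

By (Y1) and (Y2) there is an earlier reference block $I$, with last index $e$,
and a good unmarked $l\in I$ such that $z_l$ and $z_j$ lie in the same fine
cell. Take two coarse cells which flank the cell of $z_l$. Since $z_j$ is more
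than $2/Q$ away from $z_{j-1}$, one of them lies inside $\Gamma_{j-1}$ and the
other outside. The two marked blocks of this pair come before and after the
short block of $l$. So there are marked $h<l<h'$ in $I$ such that
$\Gamma_{j-1}$ contains exactly one of $z_h,z_{h+1}$ and exactly one of
$z_{h'},z_{h'+1}$.

Write $g_s=\ga_{e+1,s}$ for $s\in\{j-1,j,j+1\}$. By (c) and (Y4) we have
$g_s\ge2$, and for $i\in I$,
\begin{equation}\label{e:g}
g_s\le\ga_{i+1,s}\le g_s+R .
\end{equation}
So Corollary~\ref{c:turns} applies at all these $(i,s)$. By (b), for each
$i\in I$ either $\al_{i,j-3}\ge2$, or $\al_{is}$ is constant and at most $1$ for
$j-3\le s\le j+1$. Call $i$ \emph{large} in the first case. Exactly one endpoint
turns at $(h,j)$, so
\[
\al_{hj}-2\al_{h,j-1}+\al_{h,j-2}=F_{hj}(1)=\pm1 .
\]
Therefore $h$ is large, and so is $h'$. We now look at the turns at $(i,j)$ for
$h\le i\le h'$.

\emph{Case 1: only one of the two endpoints ever turns.} The other has constant
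increment. Since the step $(0,1)$ occurs, this increment is $0$ for a left
endpoint and $1$ for a right endpoint. Let $p,p'$ be the positions of the
turning endpoint in $C_{h+1,j}$ and $C_{h'+1,j}$. The number of points
$z_{h+1},\dotsc,z_{h'}$ in $\Gamma_{j-1}$ is then $p-p'$ or $h'-h-(p-p')$. By
Corollary~\ref{c:turns}(3), $p$ and $p'$ are endpoints of $A_{h,j-1}$ and
$A_{h',j-1}$. As $z_j$ is within $1/R$ of $z_l$, it lies in (Y3).

\emph{Case 2: both endpoints turn, and all turns are at large indices.} Say the
left endpoint $p$ of $C_{i+1,j}$ and the right endpoint $p'$ of $C_{i'+1,j}$
turn. They are endpoints of $A_{i,j-1}$ and $A_{i',j-1}$. By
Proposition~\ref{p:rules}(2) and \eqref{e:g} we have $|g_j-(p'-p)|\le2R$. Since
$2R+2T'\le4T'$, the point $z_j$ lies in (Y4).

\emph{Case 3: there is a turn at an index $i$ which is not large.} Then
$F_{ij}\ne0$, so $A_{is}$ is a single point $p_s$ for $j-3\le s\le j+1$. Put
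$d_s=p_s-p_{s-1}$. For $s\in\{j-1,j,j+1\}$,
\[
F_{is}=t^{p_{s-1}}\bigl(t^{d_s}+t^{1-d_{s-1}}-1-t\bigr).
\]
This vanishes at $t=1$. So by Corollary~\ref{c:turns}(1) it is either zero or a
difference of two powers of $t$ whose exponents are $\ga_{i+1,s}\ge2$ apart. As
$F_{ij}\ne0$, we get $d_r\notin\{0,1\}$ for some $r\in\{j-1,j\}$. Then $F_{ir}$
and $F_{i,r+1}$ are both nonzero, and in each the distance between the exponents
is $|d_r|$ or $|d_r-1|$. So $|\ga_{i+1,r+1}-\ga_{i+1,r}|\le1$, and \eqref{e:g}
gives $|g_{r+1}-g_r|\le2R$. Hence $z_{r+1}\in Y_{r+1}$ by (Y4).

Each case contradicts our assumption.
\end{proof}

\subsection{Conclusion of the proof}
Fix a certificate and a set of $\lceil n/4\rceil$ indices. Choosing the points
one after another and using \eqref{e:small}, we see that the probability that
$z_j\in Y_j$ for all these indices is at most $2^{O(n)}Q^{-n/4}$. There are
$2^{O(n)}$ choices of certificate and index set. By Lemma~\ref{l:trapped}, the
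probability that $\xi(z)$ has a lift is therefore at most
$2^{O(n)}Q^{-n/4}=2^{O(n)}n^{-n/300}$. \qed

\section{Total positivity and quantum cohomology}\label{s:QCoh}

It remains to rule out that a class acquires a lift after being multiplied by
corner minors. We use the following theorem of Rietsch \cite{R2}: the map
$(\Delta_1,\dotsc,\Delta_{n-1})$ is a bijection from the totally nonnegative
matrices in $(U^+)^e$ onto $\R_{\ge0}^{n-1}$.

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
One direction follows from \eqref{e:rect} and (B5). For the other let
$b\in\B_n$ be a lift of $\xi_{\mu\cup(j^{n-j})}$. By induction it is enough to
show that $\xi_\mu$ has a lift in $\B_n$.

Choose a totally nonnegative $u\in(U^+)^e$ at which $\Delta_j$ vanishes and the
other corner minors do not. Then $b(u)=0$ by \eqref{e:rect}. By
\cite[Lemma~2.5]{R1}, $u$ lies in $B^-w_0s_jB^-$, where $B^-$ is the
lower--triangular group and $w_0$ the longest permutation. So by \cite{Lu2} we
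can write $u=\exp(t_1e_{i_1})\cdots\exp(t_re_{i_r})$ with all $t_l>0$, for a
reduced word of $w_0s_j$. By (B4), $b$ must then vanish on this product for all
values of the $t_l$. These products are dense in $U^+\cap B^-w_0s_jB^-$, which
has codimension $1$ in $U^+$ and on which $\Delta_j$ vanishes. Since $\Delta_j$
is irreducible in $\C[U^+]$, it divides $b$. By (B5) the ideal $(\Delta_j)$ is
spanned by the subset $\Delta_j\B_n$ of $\B_n$. So $b/\Delta_j\in\B_n$, and this
is a lift of $\xi_\mu$.
\end{proof}

Peterson's isomorphism, as made explicit by Lam and Shimozono \cite{LS},
identifies the quantum cohomology ring of the flag variety of $GL_n$, with the
quantum parameters inverted, with $\C[(U^+)^e]$ localized at the corner minors.
The quantum parameters become Laurent monomials in the $\Delta_j$. The Schubert
class $\sigma_w$ becomes such a monomial times $\xi_{\la(w)}$, where
$w\mapsto\la(w)$ is an $n$--to--one map from $S_n$ onto the irreducible
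partitions.

\begin{cor}
Consider the permutations $w\in S_n$ for which $\sigma_w$ is a scalar multiple
of the restriction of $b\,\Delta_1^{a_1}\cdots\Delta_{n-1}^{a_{n-1}}$, for some
$b\in\B_n$ and $a_j\in\Z$. For $n\ge7$ they do not exhaust $S_n$, and their
number is at most $C^nn^{-n/300}\,n!$.
\end{cor}

\begin{proof}
Clear denominators using (B5) and \eqref{e:rect}. By Theorem~\ref{t:main}(3) the
class $\xi_{\la(w)}$ has a lift. Now apply parts (1) and (2).
\end{proof}

\end{document}
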